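# Locating the strong stochasticity threshold of Fermi-Pasta-Ulam lattices from a time series of optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong stochasticity threshold of the Fermi-Pasta-Ulam β lattice has been detected numerically by applying the 0-1 test for chaos to long records of one oscillator, over a range of energies. We give detection methods with proven error bounds. The main one measures the power of a single momentum record above the phonon band. At small dimensionless temperature $x$, a record of $100\ln(1/x)$ samples determines $x$, and hence the distance to the threshold, with a relative error that vanishes as $x\to0$ and the lattice size grows, at any relative rate. Ergodicity is not assumed. We prove that the logarithmic length is optimal. At arbitrary energy, short-time differences of the signal give the mean and variance of the Ricci curvature, with errors uniform in energy and size. The two asymptotes of the mean curvature meet at energy density $0.182$, consistent with published simulations.

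## I. Introduction

The largest Lyapunov exponent (LLE) of the Fermi-Pasta-Ulam (FPU) β lattice is observed to grow as $\epsilon^2$ at low energy density $\epsilon$ and as $\epsilon^{1/4}$ at high energy density. The crossover $\epsilon_T$ is the strong stochasticity threshold (SST) [1,2]. Computing the LLE requires the equations of motion and the complete state, whereas an experiment usually supplies one scalar signal.

The crossover was seen in the momentum record of a heavy impurity in Ref. [3]. Romero-Bastida and Reyes-Martínez [4] then detected it in a homogeneous ring of $N=32$ oscillators. They applied the 0-1 test [5] to $10^5$ samples of one oscillator at each energy of a sweep and found $\epsilon_T\approx0.2$, while phase-space reconstruction failed on the same data. Their result is numerical and concerns one lattice size. At low energy, moreover, the test returns nearly the same output as for a harmonic lattice [6].

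More recent diagnostics of FPU chaos use the Lyapunov spectrum [7], the phase-space arclength [8] or the response to driving [9]. Rigorous results on the chain are surveyed in Ref. [10]. We know of no detection of the SST from one oscillator that comes with an error bound. One obstacle is that ergodicity of the lattice is unproved, so time averages cannot simply be replaced by thermal averages.

In this work we prove the following.

1. One low-energy record of logarithmic length gives the ratio $\epsilon_T/\epsilon$ for all sufficiently large lattices, without a sweep (Theorem 1).
2. No statistic can do this with records of shorter order (Theorem 2).
3. For a fixed even size, including $N=32$, a fixed number of samples gives an asymptotically exact answer (Proposition 1).
4. At all energies, one oscillator yields the curvature that governs the SST in the geometric theory of chaos (Theorem 3).

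In items 1 and 3 the threshold enters through one dimensionless number $\theta$ of the model, which item 4 estimates.

Several ingredients are known. Anharmonicity generates bound waves off the dispersion curve [11], and band-limited signals are predictable with exponentially small error [12]. The frequency-moment identities used in Theorem 3 are of a classical type [13]. The link between curvature and the SST is due to Casetti, Clementi and Pettini [14,15]. Our contribution is the estimators, their guarantees and the matching lower bound.

Section II defines the test and Sec. III the model. Section IV contains the results and their proofs, and Sec. V discusses their scope.

## II. The out-of-band test

The input $u_1,\dots,u_{\mathcal N}$ is proportional to the momentum of one oscillator, sampled at interval $\tau$. In the time unit for which the phonon frequencies fill $[0,2]$, we assume $3/5\le\tau\le1$. This includes the choice $\tau=1$ of Ref. [4]. The values of $\tau$, $N$ and the proportionality constant need not be known.

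Put $m=\lfloor\mathcal N/4\rfloor$ and $f(s)=\max(0,10s-9)^3$ for $0\le s\le1$. Define the Bernstein polynomial $f_m$ and the real filter coefficients $h_l=h_{-l}$ by

$$
f_m(s)=\sum_{j=0}^m\binom mj s^j(1-s)^{m-j}f(j/m),\qquad
f_m\big(\sin^2\tfrac\vartheta2\big)=\sum_{|l|\le m}h_le^{\mathrm il\vartheta}.
$$

Let $y_j=\sum_lh_lu_{j+l}$. Let $S$, $S_0$ and $S_1$ be the averages of $y_j^2$, $u_j^2$ and $u_ju_{j+1}$ over $m<j\le\mathcal N-m$. The calibration function is

$$
B(\tau)=6\int_{[0,2\pi]^3}\left[\frac{\omega\nu\,f(\sin^2(\tau\omega/2))}{\omega^2-\nu^2}\right]^2\frac{d^3\alpha}{(2\pi)^3},\tag{1}
$$

where

$$
\omega=2(\sin\alpha_1+\sin\alpha_2+\sin\alpha_3),\qquad \nu=2\sin(\alpha_1+\alpha_2+\alpha_3).\tag{2}
$$

Since $\sin^21<0.71$, the numerator vanishes in a neighborhood of $|\omega|\le2$. The integrand is therefore bounded and Lipschitz in $(\tau,\alpha)$. It is positive on an open set because $\pi/\tau<6$. Thus $B$ is Lipschitz and bounded away from zero on $[3/5,1]$.

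Choose $\hat\tau\in[3/5,1]$ to minimize $|J_0(2\hat\tau)-S_1/S_0|$, where $J_0$ is the Bessel function. The output of the test is

$$
\hat x=\left[\frac{S}{B(\hat\tau)S_0}\right]^{1/2}.\tag{3}
$$

Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

**Lemma 1.** *For $m\ge3$,*

$$
0\le f_m(s)\le e^{-0.072m}\ \ (s\le0.71),\qquad
\sup|f_m'-f'|\le Cm^{-1/2},\qquad \sum_l(1+l^2)|h_l|\le C .
$$

*Proof.* We have $f_m(s)=\langle f(J/m)\rangle$ with $J$ binomial of parameters $(m,s)$. Hoeffding's inequality gives $f_m(s)\le\Pr(J>0.9m)\le e^{-2(0.19)^2m}$ for $s\le0.71$.

Next, $f_m'(s)=\langle f'((J'+U)/m)\rangle$, with $J'$ binomial $(m-1,s)$ and $U$ uniform on $[0,1]$. The second bound follows because $f'$ is Lipschitz.

For $n\le3$, the derivative $f_m^{(n)}$ is $m!/(m-n)!$ times an average of $n$th differences of $f$ with step $1/m$. It is therefore bounded by $\|f^{(n)}\|_\infty$. Parseval's identity gives $\sum_l(1+l^6)h_l^2\le C$, and the Cauchy–Schwarz inequality gives the last bound. ∎

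## III. The model and its equilibrium state

We consider a ring of $N\ge3$ oscillators with

$$
H=\sum_{i}\left[\frac{P_i^2}{2M}+\frac\kappa2(q_{i+1}-q_i)^2+\frac b4(q_{i+1}-q_i)^4\right].
$$

Reference [4] has $M=\kappa=b=1$. Unless stated otherwise, the initial condition is drawn from the Gibbs distribution at temperature $T$, and the ring then evolves in isolation.

Set $P_i=\sqrt{MT}\,p_i$ and $q_{i+1}-q_i=\sqrt{T/\kappa}\,r_i$, and measure time in units of $\sqrt{M/\kappa}$. With $(Dv)_i=v_i-v_{i-1}$ and powers taken componentwise,

$$
\dot r=-D^{\mathsf T}p,\qquad \dot p=D(r+xr^3),\qquad x=\frac{bT}{\kappa^2}.\tag{4}
$$

The Gibbs measure $\mu_x$ has weight $\exp[-\sum_i(p_i^2/2+V(r_i))]$ on $\sum_ir_i=0$, where $V(r)=r^2/2+xr^4/4$. It is invariant under the flow and under lattice translations. We write $\|X\|_q=\langle|X|^q\rangle^{1/q}$.

By the same rescaling, the LLE in these units depends only on $N$ and $b\epsilon/\kappa^2$. Any threshold defined from it therefore has the form

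$$
\epsilon_T=\theta\,\kappa^2/b,\tag{5}
$$

where $\theta$ is a pure number. It is observed to be insensitive to $N$ [2], and Ref. [4] finds $\theta\approx0.2$.

The virial identity $\langle r_0^2+xr_0^4\rangle=1-1/N$ gives $\epsilon=T[1+O(x+1/N)]$ for the mean energy density. Hence

$$
\epsilon_T/\epsilon=(\theta/x)\,[1+O(x+1/N)].\tag{6}
$$

Locating the SST from a low-energy record thus amounts to measuring $x$ with small relative error.

Let $(\tilde r,\tilde p)$ denote the harmonic motion with initial law $\mu_0$, and put $\mathcal A=\{\pi j/N:0\le j<2N\}$. Then

$$
\tilde r_i(t)=\sum_{\alpha\in\mathcal A\setminus\{0,\pi\}}\xi_\alpha e^{\mathrm i(2\alpha i+2t\sin\alpha)},\qquad
\rho(t):=\langle\tilde p_0(t)\tilde p_0(0)\rangle=\frac1{2N}\sum_{\alpha\in\mathcal A}e^{2\mathrm it\sin\alpha}.\tag{7}
$$

The amplitudes are complex Gaussians with $\xi_{-\alpha}=\bar\xi_\alpha$ and $\langle|\xi_\alpha|^2\rangle=1/2N$, and are otherwise independent.

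**Lemma 2.**

*(i) With $a=(1+x)^{-1/4}$, we have $\|r_0\|_q\le C_qa$ for every $q\ge1$. Also $\langle r_0^6\rangle\le15$.*

*(ii) The two motions have a translation-invariant coupling such that, for all $t$,*

$$
\|r_0(t)-\tilde r_0(t)\|_2+\|p_0(t)-\tilde p_0(t)\|_2\le Cx(1+|t|).
$$

*(iii) For $|t|\le N/2$, we have $\rho(t)=J_0(2t)+O(1/N)$ and $\rho(t)^2\le C/(1+|t|)$.*

*Proof.* (i) The density of $r_0$ is proportional to $e^{-V}$ times the $(N-1)$-fold convolution of $e^{-V}$. This convolution is even and log-concave, so it is nonincreasing in $|r_0|$. The moments of $|r_0|$ are therefore at most those for the weight $e^{-r^2/2}$, and also at most those for $e^{-xr^4/4}$.

(ii) The inequalities of Talagrand and Gross [16] together state that, relative to a standard Gaussian $\mu_0$, the quadratic transport distance satisfies

$$
W_2(\mu,\mu_0)^2\le\int|\nabla\ln(d\mu/d\mu_0)|^2d\mu .
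$$

For $\mu_x$ the right side is at most $x^2N\langle r_0^6\rangle\le15Nx^2$. Averaging an optimal coupling over translations proves the claim at $t=0$.

The harmonic flow $U_t$ is orthogonal on $z=(r,p)$. By stationarity, the forcing $xDr^3$ has root mean square at most $2\sqrt{15}\,x$ per site at all times. Duhamel's formula gives the claim for every $t$.

(iii) The Jacobi–Anger expansion gives $\rho(t)=\sum_{n\in\mathbb Z}J_{2Nn}(2t)$. For $n\ge2N$ we have $|J_n(2t)|\le|t|^n/n!\le(e/4)^n$. Finally, $J_0(2t)^2\le C/(1+|t|)$. ∎

## IV. Results

### A. Detection from a single record

**Theorem 1.** *Let $0<x<1$, $3/5\le\tau\le1$ and $\mathcal N\ge100\ln(1/x)$. Suppose that $\ell=\min\{\mathcal N,N,x^{-1/2}\}\ge16$. Then, for $0<\delta<1$,*

$$
\Pr\left(\left|\frac{\hat x}{x}-1\right|>\delta\right)\le\frac C\delta\sqrt{\frac{\ln\ell}{\ell}}.\tag{8}
$$

There is no upper limit on $N$ or $\mathcal N$. By Eq. (6), $\theta/\hat x$ estimates $\epsilon_T/\epsilon$ with the same guarantee.

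*Proof.* Since $\hat x$ does not depend on the scale of the signal, take $u_j=p_0(j\tau)$. Put

$$
y(t)=\sum_lh_lp_0(t+l\tau),\qquad \hat h(\omega)=f_m(\sin^2(\tau\omega/2)).
$$

*Step 1: the filter removes the linear motion.* Let $W=(DD^{\mathsf T})^{1/2}$, whose spectrum lies in $[0,2]$. Equation (4) gives

$$
p(t+t')=\cos(Wt')p(t)+\frac{\sin(Wt')}{W}Dr(t)+x\int_0^{t'}\cos(W(t'-s))\,Dr^3(t+s)\,ds .
$$

Set $t'=l\tau$ and sum against $h_l$. The sine terms cancel because $h_l$ is even, leaving

$$
y(t)=[\hat h(W)p(t)]_0+x\,\mathcal K[r^3](t),\tag{9}
$$

$$
\mathcal K[v](t)=\sum_lh_l\int_0^{l\tau}\big[\cos(W(l\tau-s))\,Dv(t+s)\big]_0\,ds .
$$

A circulant matrix acting on a translation-invariant random field multiplies the root mean square per site by at most its operator norm. Since $m\ge25\ln(1/x)-1$, Lemma 1 bounds the first term of Eq. (9) in $L^2$ by $Cx^{3/2}$. For the same reason, every translation-invariant field $v$ satisfies

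$$
\|\mathcal K[v](t)\|_2\le2\sum_l|h_l|\,|l|\sup_{|s|\le|l|}\|v_0(t+s)\|_2 .\tag{10}
$$

*Step 2: the source is nearly harmonic.* Use the coupling of Lemma 2 and write $\Delta=r_0(t)-\tilde r_0(t)$. Hölder's inequality and interpolation give

$$
\|r_0^3-\tilde r_0^3\|_2\le\|\Delta\|_{5/2}\,\|r_0^2+r_0\tilde r_0+\tilde r_0^2\|_{10}
\le C\|\Delta\|_2^{3/4}\|\Delta\|_{10}^{1/4}\le C[x(1+|t|)]^{3/4}.
$$

Insert this in Eq. (10), and use Lemma 1 and $x\le\ell^{-2}$. For $0\le t\le\ell$ we obtain

$$
\|y(t)/x-\mathcal K[\tilde r^3](t)\|_2\le Cx^{1/2}+C(x\ell)^{3/4}\le C\ell^{-1/2}.\tag{11}
$$

*Step 3: the harmonic source is self-averaging.* Apply $\mathcal K$ to a plane wave $e^{\mathrm i(ki+\omega t)}$ and put $\nu=2\sin(k/2)$. Integration gives $Ge^{\mathrm i\omega t}$, where

$$
G=\frac{1-e^{-\mathrm ik}}{2\mathrm i}\sum_\pm\frac{\hat h(\omega)-\hat h(\pm\nu)}{\omega\mp\nu},
\qquad
|G|=\left|\frac{\omega\nu\,[\hat h(\omega)-\hat h(\nu)]}{\omega^2-\nu^2}\right|.\tag{12}
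$$

At $\omega=\pm\nu$ the divided difference is a derivative. The first expression and Lemma 1 show that $|G|\le C$. They also show that replacing $f_m$ by $f$ changes $G$ by $O(m^{-1/2})$, uniformly. After this replacement $G$ vanishes for $|\omega|\le2$, and $|G|^2$ becomes the integrand of Eq. (1).

Decompose $\tilde r^3={:}\tilde r^3{:}+3(1-1/N)\tilde r$, where the colons denote Wick ordering. The linear term has frequencies in the band, so it contributes $O(m^{-1/2})$ in $L^2$. Put $Y=\mathcal K[{:}\tilde r^3{:}]$. By Eq. (7), its frequencies and wave numbers are those of Eq. (2), and

$$
\langle Y^2\rangle=\frac6{(2N)^3}\sum_{\alpha_1,\alpha_2,\alpha_3}|G|^2=B(\tau)+O(m^{-1/2}+N^{-1}).\tag{13}
$$

The last step compares a Riemann sum of a Lipschitz function with its integral. Omitting $\alpha=0,\pi$ costs $O(1/N)$.

By Wick's theorem, $\operatorname{Cov}(Y(t)^2,Y(t')^2)$ is a sum over a bounded number of pairings. In each of them, $n=2$, $4$ or $6$ pairs join time $t$ to time $t'$. Such a pairing contributes

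$$
(2N)^{-6}\sum_{\alpha_1,\dots,\alpha_6}\Pi(\alpha)\,e^{\mathrm i(t-t')w},\qquad w=2\sum_{j\le n}\sin\alpha_j,
$$

where $\Pi$ is a product of four multipliers $G$, so that $|\Pi|\le C$.

Average $t$ and $t'$ over $L$ consecutive sampling times, with $2\le L\le N/2$. The exponential becomes $|L^{-1}\sum_je^{\mathrm ij\tau w}|^2$, which is nonnegative. We may therefore bound $|\Pi|$ by $C$ and restore the terms $\alpha=0,\pi$. Using $|\rho|\le1$ and Lemma 2(iii),

$$
\operatorname{Var}\Big(\frac1L\sum_{j=1}^LY(j\tau)^2\Big)\le\frac C{L^2}\sum_{j,j'=1}^L\rho((j-j')\tau)^2\le C\frac{\ln L}L.\tag{14}
$$

Write $e_\ell=(\ln\ell/\ell)^{1/2}$. Equations (11), (13) and (14) give, for $\ell/8\le L\le\ell/2$,

$$
\Big\langle\Big|\frac1{Lx^2}\sum_{j=1}^Ly(j\tau)^2-B(\tau)\Big|\Big\rangle\le Ce_\ell .\tag{15}
$$

The block averages of $\tilde p_0(t)^2$ and $\tilde p_0(t)\tilde p_0(t+\tau)$ have means $1$ and $\rho(\tau)$. Wick's theorem again bounds their variances by $C\ln L/L$. By Lemma 2, the block averages of $u_j^2$ and $u_ju_{j+1}$ are thus within $Ce_\ell$ of $1$ and $J_0(2\tau)$ in $L^1$.

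*Step 4: records of any length.* The averaging range has at least $\ell/2$ terms. Divide it into consecutive blocks with lengths between $\lfloor\ell/4\rfloor$ and $2\lfloor\ell/4\rfloor$.

The anharmonic flow preserves $\mu_x$, so Eq. (15) holds for every block, however late it occurs. The full average is a convex combination of block averages. The triangle inequality, which needs no independence between blocks, gives

$$
\langle|S/x^2-B(\tau)|\rangle+\langle|S_0-1|\rangle+\langle|S_1-J_0(2\tau)|\rangle\le Ce_\ell .
$$

By Markov's inequality, all three deviations are at most $c\delta$ outside an event of probability $Ce_\ell/\delta$. The derivative of $J_0(2\tau)$ does not vanish on $[3/5,1]$, and $B$ is positive and Lipschitz there. For $c$ small enough, Eq. (3) then gives $|\hat x/x-1|\le\delta$. ∎

Measurement errors are easily included. Suppose each sample has an error of relative root mean square at most $\eta\le x$, with arbitrary correlations. Since $\sum_l|h_l|\le C$, this changes $y$ by at most $C\eta$ in $L^2$. The bound (8) then holds with $e_\ell+\eta/x$ in place of $e_\ell$.

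### B. Optimality of the record length

**Theorem 2.** *There is a constant $c_0>0$ with the following property. Let $x$ be sufficiently small, $3/5\le\tau\le1$, $\mathcal N\le c_0\ln(1/x)$ and $\ln(1/x)\le N\le x^{-1/6}$. For every $x'\in[0,x]$, the laws of $(p_0(j\tau))_{j=1}^{\mathcal N}$ at $x$ and at $x'$ differ in total variation by at most $C(x^{1/4}+1/N)$.*

Fix $M$, $\kappa$ and $T$. The theorem says that such records cannot distinguish a threshold at $\epsilon_T$ from one at any higher energy, even with exact data and known $N$ and $\tau$. A method valid for all large lattices therefore needs order $\ln(1/x)$ samples.

*Proof.* It suffices to compare each $x'\le x$ with the harmonic lattice. Write $n=\mathcal N$ and take $c_0\le1/3$, so that $N\ge3n$. The harmonic record is $\mathcal Lz$, where $\mathcal L$ is linear and $z$ is a standard Gaussian in dimension $2N-1$.

We first bound the smallest singular value of $\mathcal L$. For a real unit vector $v$, put $Q(\zeta)=\sum_{j=1}^nv_j\zeta^{j-1}$. By Eq. (7),

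$$
|\mathcal L^{\mathsf T}v|^2=\frac1{2N}\sum_{\alpha\in\mathcal A}|Q(e^{2\mathrm i\tau\sin\alpha})|^2 .
$$

Select the angles $\alpha_j=\pi j\lfloor N/3n\rfloor/N\in[0,\pi/3]$ for $0\le j<n$. The points $\zeta_j=e^{2\mathrm i\tau\sin\alpha_j}$ satisfy $|\zeta_j-\zeta_{j'}|\ge|j-j'|/(5n)$. Lagrange interpolation gives

$$
1\le\max_{|\zeta|=1}|Q|\le\sum_{j=0}^{n-1}\frac{(10n)^{n-1}|Q(\zeta_j)|}{j!\,(n-1-j)!}\le(20e)^n\max_j|Q(\zeta_j)| .
$$

Hence $\mathcal L$ has a right inverse with $\|\mathcal L^+\|\le\sqrt{2N}\,(20e)^n$.

Write the anharmonic record as $\mathcal Lz+E(z)$. On the ball $|z|\le4\sqrt N$, energy conservation gives $|z(t)|^2\le CN$ for all $t$. The nonlinear term of Eq. (4) then has norm at most $CxN^{3/2}$, and its Jacobian has norm at most $CxN$. Since $U_t$ is orthogonal and $xNn\le1$, the formulas of Duhamel and Gronwall give

$$
|E|+\|\nabla E\|\le Cx(nN)^{3/2}
$$

on this ball.

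Put $\Psi(z)=z+\mathcal L^+E(z)$, so that the anharmonic record equals $\mathcal L\Psi(z)$. On the ball,

$$
|\Psi(z)-z|+\|\nabla\Psi-I\|\le\eta:=CxN^2e^{Cn}.
$$

For $c_0$ small enough, $N\eta\le Cx^{1/4}$. By the contraction principle, each $w$ with $|w|\le3\sqrt N$ has exactly one preimage $z$ in the ball. At this preimage we have three bounds:

- The Jacobian satisfies $|\det\nabla\Psi|\le e^{2N\eta}$.
- The Gaussian densities at $z$ and $w$ differ by a factor of at most $e^{C\eta\sqrt N}$.
- The density $d\mu_{x'}/d\mu_0$ is at least $e^{-CxN^2}$.

The law of $\Psi(z)$ under $\mu_{x'}$ therefore dominates $(1-Cx^{1/4})\mu_0$ on $|w|\le3\sqrt N$. By Chebyshev's inequality, the complement has $\mu_0$-measure at most $1/N$. The two laws thus differ by at most $C(x^{1/4}+1/N)$ in total variation, and applying $\mathcal L$ cannot increase this distance. ∎

### C. Lattices of fixed size

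The bound (8) does not tend to zero at fixed $N$. In that case the spectrum at low energy consists of discrete lines, and Prony's classical method of annihilating filters applies. The next result needs no equilibrium assumption.

**Proposition 1.** *Let $N$ be even, and let $\tau>0$ be an algebraic number, for example $\tau=1$. There are linear functionals $c_2$ and $c_6$ of $\binom{N+3}3+N+1$ consecutive samples of $p_0$, depending only on $N$ and $\tau$, with the following property. For every fixed initial condition $z$ that excites the zone-boundary mode,*

$$
\frac{8|c_6|}{3|c_2|^3}=x\,[1+O(x)]\qquad(x\to0).
$$

*The implied constant depends on $N$, $\tau$ and $z$.*

For $N=32$ this requires 6578 samples. The initial conditions of Ref. [4], zero displacements and Maxwellian momenta, excite that mode almost surely.

*Proof.* There are $N+1$ signed phonon frequencies $2\sin\alpha$, $\alpha\in\mathcal A$, including zero. Let $\mathcal F$ be the set of sums of three of them, so that $|\mathcal F|\le\binom{N+3}3$. These sums are algebraic and $\pi$ is transcendental. Hence the points $e^{\mathrm i\tau\omega}$, $\omega\in\mathcal F$, are distinct.

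For $\omega_*=2$ or $6$, take the polynomial of least degree that equals $1$ at $e^{\mathrm i\tau\omega_*}$ and vanishes at all the other points, doubly at those belonging to phonon frequencies. Let $c_{\omega_*}$ be the result of applying its coefficients to the samples.

On a bounded time interval, $p_0=\tilde p_0+xp^{(1)}+O(x^2)$. Here the harmonic motion starts from $z$, and

$$
p^{(1)}(t)=\int_0^t[\cos(W(t-s))D\tilde r^3(s)]_0\,ds .
$$

This is a combination of terms $e^{\mathrm i\omega t}$ with $\omega\in\mathcal F$ and terms $te^{\mathrm i\nu t}$ with $\nu$ a phonon frequency. The functional $c_6$ annihilates $\tilde p_0$ and every term of $p^{(1)}$ except that of frequency $6$.

Write the zone-boundary part of $\tilde r_i$ as $(-1)^iR\cos(2t+\vartheta)$. Then $|c_2|=R/2+O(x)$. Only the cube of this mode has frequency $6$, and its coefficient has modulus $R^3/8$. The response factor is $\omega\nu/(\omega^2-\nu^2)=3/8$ at $\omega=6$, $\nu=2$. Hence $|c_6|=3xR^3/64+O(x^2)$. ∎

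If the functionals are applied to the physical momentum, Eq. (5) gives the threshold directly:

$$
\epsilon_T=\frac{3\theta|c_2|^3}{8M|c_6|}\,[1+O(x)] .
$$

### D. Detection at all energies and comparison with tangent space methods

Put $g_i=V''(r_i)$. In the geometric theory [14,15], the mean Ricci curvature per oscillator is $\Omega=2\langle g_0\rangle$, and its crossover marks the SST. The canonical variance used in that theory for large $N$ is $\sigma_c^2=4\operatorname{Var}g_0$.

Suppose one oscillator is recorded in $n_r\ge1$ independent runs, with at least three samples in each. The sampling interval is now known and small. Let $\hat m_0$, $\hat m_2$ and $\hat m_4$ be the averages, over runs and interior sampling times, of the squares of

$$
u_j,\qquad\frac{u_{j+1}-u_{j-1}}{2\tau},\qquad\frac{u_{j+1}-2u_j+u_{j-1}}{\tau^2}.
$$

Define

$$
\hat\Omega=\hat m_2/\hat m_0,\qquad\hat\sigma_c^2=\hat m_4/\hat m_0-\tfrac32\hat\Omega^2 .
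$$

These statistics use no knowledge of the potential.

**Theorem 3.** *The following hold for all $x\ge0$, $N\ge3$, $0<\delta<1$ and $A\ge1$.*

*(a) If $\tau^2\Omega\le c\delta$, then $\Pr(|\hat\Omega/\Omega-1|>\delta)\le C/(n_r\delta^2)$.*

*(b) If also $1/N\le c\delta$, then $\Pr(|\hat\sigma_c^2-\sigma_c^2|>\delta\Omega^2)\le C/(n_r\delta^2)$.*

*(c) For a single run of any length with $\tau^2\Omega\le1/A$, we have $\Pr(\hat\Omega/\Omega\notin[1/A,A])\le CA^{-1/12}$.*

*Proof.* We have

$$
\dot p_0=V'(r_0)-V'(r_{-1}),\qquad \ddot p_0=g_0(p_1-p_0)-g_{-1}(p_0-p_{-1}).
$$

Integration by parts in the position of oscillator $0$, and independence of the momenta, give

$$
\langle p_0^2\rangle=1,\qquad\langle\dot p_0^2\rangle=\Omega,\qquad
\langle\ddot p_0^2\rangle=\sigma_c^2+\tfrac32\Omega^2+2\operatorname{Cov}(g_0,g_{-1}).\tag{16}
$$

The same integration by parts gives $\langle\dot p_0(r_0-r_{-1})\rangle=2$. By the Cauchy–Schwarz inequality and Lemma 2(i),

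$$
\Omega\ge1/\langle r_0^2\rangle\ge ca^{-2}=c\sqrt{1+x}.
$$

Lemma 2(i) also gives $\|V^{(j)}(r_0)\|_q\le C_qa^{-j}$. A time derivative either replaces a momentum by a difference of forces $V'$, or replaces $V^{(j)}$ by $V^{(j+1)}$ times a difference of momenta. Each operation costs one factor $a^{-1}$. Consequently

$$
\|p_0^{(n)}\|_4\le Ca^{-n}\le C\Omega^{n/2}\qquad(0\le n\le4).\tag{17}
$$

The Brascamp–Lieb inequality [17] bounds a variance under a log-concave weight by the mean of the inverse Hessian form of the gradient. Restriction to $\sum_ir_i=0$ only decreases that form, so

$$
0\le\operatorname{Var}\sum_ig_i\le N\langle V'''(r_0)^2/V''(r_0)\rangle\le12xN .
$$

The bonds are exchangeable, so this variance equals $N\operatorname{Var}g_0+N(N-1)\operatorname{Cov}(g_0,g_{-1})$. It follows that $|\operatorname{Cov}(g_0,g_{-1})|\le C\Omega^2/N$.

For $n=1,2$, Taylor's formula, stationarity and Eq. (17) show that the centered difference of order $n$ is within $C\tau^2\Omega^{1+n/2}$ of $p_0^{(n)}$ in $L^2$. The difference is itself a time average of $p_0^{(n)}$, so its $L^4$ norm is at most $C\Omega^{n/2}$. Averaging within a run cannot increase a variance. Hence, for $n=0,1,2$,

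$$
\big|\langle\hat m_{2n}\rangle-\langle(p_0^{(n)})^2\rangle\big|\le C\tau^2\Omega^{n+1},\qquad
\operatorname{Var}\hat m_{2n}\le C\Omega^{2n}/n_r .
$$

Chebyshev's inequality and Eq. (16) prove (a) and (b).

For (c) we use the Carbery–Wright inequality [18]. For a nonzero polynomial $F$ of degree at most three under a log-concave probability measure, it states that $\Pr(|F|\le\eta\|F\|_2)\le C\eta^{1/3}$. Apply it to $F=\dot p_0$. If $X$ is the squared first difference and $w=2A^{-1/2}\Omega$, then

$$
\Pr(X\le w)\le\Pr(\dot p_0^2\le4w)+C\tau^4\Omega^3/w\le CA^{-1/12}.
$$

An average of nonnegative terms can be at most $w/2$ only if at least half of them are at most $w$. By stationarity,

$$
\Pr(\hat m_2\le A^{-1/2}\Omega)\le2\Pr(X\le w).
$$

Markov's inequality gives $\Pr(\hat m_2\ge A^{1/2}\Omega)\le CA^{-1/2}$. The same two bounds hold for $\hat m_0$ with $1$ in place of $\Omega$. Taking the ratio proves (c). ∎

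To compare with Ref. [4], set $M=\kappa=b=1$ and pass to the thermodynamic limit, where the bonds are independent. The microcanonical variance is given by the standard conversion formula [15,19]

$$
\sigma^2=\sigma_c^2-\frac{(T\,d\Omega/dT)^2}{d\epsilon/dT}.
$$

With $\gamma=\Gamma(3/4)/\Gamma(1/4)\approx0.33799$, the single-bond integrals give the following asymptotic forms.

| | $\epsilon$ | $\Omega$ | $\sigma_c^2$ | $\sigma^2$ |
|---|---|---|---|---|
| $T\to0$ | $T$ | $2+6T$ | $72T^2$ | $36T^2$ |
| $T\to\infty$ | $3T/4$ | $12\gamma\sqrt T$ | $36(1-4\gamma^2)T$ | $(36-192\gamma^2)T$ |

The two asymptotes of the measured curvature are thus $2$ and $8\sqrt3\,\gamma\sqrt\epsilon$. They meet at

$$
\epsilon=\frac1{48\gamma^2}\approx0.182.\tag{18}
$$

Reference [15] approximates the LLE by the real root of

$$
2\lambda^3+2\Omega\lambda=\sigma^2t_c,\qquad
t_c^{-1}=2\left[\frac2\pi\sqrt{\Omega+\sigma}+\frac\sigma{\sqrt\Omega}\right].\tag{19}
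$$

The table gives $\lambda\simeq5.0\,\epsilon^2$ at low energy and $\lambda\simeq0.252\,\epsilon^{1/4}$ at high energy. These asymptotes also meet at $\epsilon\approx0.18$. Both values lie in the transition region $[0.1,0.2]$ reported in Ref. [4].

Equation (19) is a physical approximation, supported by the simulations of Ref. [15], and is not proved here. Our point is that its inputs $\Omega$ and $\sigma_c^2$ can be measured on one oscillator during an energy sweep, with a number of runs that does not grow with $N$.

## V. Discussion and conclusions

The detection in Ref. [4] used long records at many energies, for one lattice size and without an error bound. Theorem 1 replaces this by one passive record of an isolated lattice, with a guarantee that is uniform in lattice size and record length. Theorem 2 shows that the required length is optimal up to a constant factor. The method works best at low energy, where the 0-1 test barely distinguishes the lattice from a harmonic one.

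Two facts account for the gain. The harmonic motion is band limited, so a filter of logarithmic length suppresses it below the anharmonic signal. Invariance of the Gibbs measure then extends a short-time estimate to records of any length, which removes the need for ergodicity.

The results have the following limits.

- Theorem 1 and Proposition 1 use the FPU-β form of the potential and the number $\theta$ of Eq. (5). They are asymptotic at low energy, their constants are not optimized, and the noise must be small compared with the anharmonic signal.
- Near and above the threshold, Theorem 3 gives arbitrary accuracy from repeated runs, but only the order of magnitude from a single run. Its bounds do not cover the numerical differentiation needed to convert $\sigma_c^2$ into $\sigma^2$.
- We do not prove that the lattice is chaotic. Identifying Eq. (18) with the crossover of the true LLE rests on Refs. [4,14,15]. The error bounds do not depend on that identification or on the value of $\theta$.

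It remains open whether a single record gives arbitrary accuracy at a fixed energy near the threshold, uniformly in $N$.
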